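\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title[A supersolution comparable to the distance]{A supersolution comparable to the distance between two flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colding and Minicozzi proved that if $d$ is the distance to a minimal hypersurface in $\RR^{n+1}$, then $d^{1/n}$ is a supersolution of the heat equation on every disjoint mean curvature flow. When both hypersurfaces move, they proved this for $\log d$. We raise the exponent to one in both cases: there is a canonical supersolution between $d/2$ and $d$. The reference flow may be singular.

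For every $n\geq 2$, both the exponent one and the constant $1/2$ are optimal, already for minimal hypersurfaces. Consequences include a linear Harnack inequality for the distance and sharp eigenvalue forms of Frankel's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Given a family of nonempty closed sets $\Sigma_t\subset\RR^{n+1}$, write
\begin{align}
d(x,t)=\dist(x,\Sigma_t)\,.
\end{align}
We study $d$ along a mean curvature flow (MCF) of hypersurfaces\footnote{Hypersurfaces are smooth and immersed. A flow is proper if it is properly immersed in space-time. Unless stated otherwise, $\Gamma_t$ need not be proper or complete.} $\Gamma_t$ that does not meet $\Sigma_t$, using the heat operator $\Box_{\Gamma_t}=\partial_t-\Delta_{\Gamma_t}$. The main theorem of Colding and Minicozzi in \cite{CM} says that
\begin{align}\label{e:CM}
\Box_{\Gamma_t}\,d^{\frac1n}\geq0
\end{align}
in the viscosity sense when $\Sigma_t=\Sigma$ is a proper minimal hypersurface. When $\Sigma_t$ is a proper MCF, they show that $\Box_{\Gamma_t}\log d\geq0$.

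The distance is measured with balls centered at $x$. We will instead use all balls that contain $x$. Set $u=0$ on $\Sigma_t$ and, elsewhere,
\begin{align}\label{e:defu}
u(x,t)=\sup\left\{\frac{r^2-|x-z|^2}{2r}\ \Big|\ x\in B_r(z)\subset\RR^{n+1}\setminus\Sigma_t\right\}.
\end{align}
This function comes from conformal geometry: $u^{-2}|dx|^2$ is the Kulkarni--Pinkall, or Thurston, metric of the complement of $\Sigma_t$, \cite{KP}. Our main result is that $u$ is a supersolution, with no power or logarithm.

\begin{Thm}\label{t:main}
Let $\Sigma_t\subset\RR^{n+1}$ be a proper minimal hypersurface, a proper MCF or, more generally, a weak flow. If $\Gamma_t$ is a MCF of hypersurfaces disjoint from $\Sigma_t$, then
\begin{align}
\tfrac12\,d\leq u\leq d\qquad\text{and}\qquad\Box_{\Gamma_t}\,u\geq0\ \text{ in the viscosity sense.}
\end{align}
\end{Thm}

Weak flows, see Definition \ref{d:weak}, include level set flows and supports of integral Brakke flows. No bound on curvature or area is assumed.

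The next theorem shows that Theorem \ref{t:main} is optimal in three ways. One cannot pass the exponent $1/n$ without modifying $d$, one cannot pass the exponent one at all, and one cannot increase the constant $1/2$.

\begin{Thm}\label{t:sharp}
Let $n\geq2$ and suppose that one of the following holds:
\begin{enumerate}
\item $p>\frac1n$ and $c=1$.
\item $p>1$ and $c>0$.
\item $p=1$ and $c>\frac12$.
\end{enumerate}
Then there are a connected proper minimal hypersurface $\Sigma\subset\RR^{n+1}$ and a domain $\Gamma$ in a hyperplane, disjoint from $\Sigma$, so that no superharmonic function $v$ on $\Gamma$ satisfies $c\,d^p\leq v\leq d^p$.
\end{Thm}

Thus, in the setting of \eqref{e:CM}, the best constant for exponent one is exactly $1/2$ for all $n\geq2$. For $n=1$ it is $1$, by \eqref{e:CM}. Theorem \ref{t:main} does not formally imply \eqref{e:CM}, which by (1) is the optimal statement with $c=1$. The examples for (3) are immersed and have $\Gamma$ incomplete. We do not determine the best constant for embedded $\Sigma$, for proper $\Gamma_t$, or for two moving curves.

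With exponent one, $d$ can be compared directly with solutions of the heat equation. This gives the following Harnack inequalities.

\begin{Thm}\label{t:harnack}
Let $\Sigma_t$ and $\Gamma_t$ be as in Theorem \ref{t:main} and let $t>t_0$. If $\Gamma_t$ is compact without boundary and $\mathcal K$ is the fundamental solution of $\Box_{\Gamma_t}$, then
\begin{align}\label{e:kernel}
d(x,t)\geq\frac12\int_{\Gamma_{t_0}}\mathcal K(x,t;y,t_0)\,d(y,t_0)\,dy\,.
\end{align}
If $\Gamma_t$ is proper and $\phi=(R^2-|x-x_0|^2-2nt)_+$, then, where $\phi(x,t)>0$,
\begin{align}\label{e:local}
d(x,t)\geq\frac12\,\phi(x,t)\,\inf_{\Gamma_{t_0}\cap\{\phi>0\}}\,\frac d\phi\,.
\end{align}
\end{Thm}

In place of the average in \eqref{e:kernel}, the two inequalities from \cite{CM} bound the $L^{1/n}$ mean and the geometric mean, respectively. Neither of these controls the average. The local estimates in \cite{CM} have no factor $1/2$, but use the weight $\phi^n$ for static $\Sigma$, and a Gaussian weight, with $\Gamma_t$ compact, for two flows. The estimate \eqref{e:local} is also close to Ilmanen's localized avoidance principle; see appendix C in \cite{CCMS}.

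For two minimal hypersurfaces, we get a mean value inequality.

\begin{Cor}\label{c:mean}
Let $\Sigma$ be a proper minimal hypersurface and $\Gamma$ a compact connected minimal hypersurface with boundary, disjoint from $\Sigma$. If $\omega_x$ is harmonic measure at an interior point $x\in\Gamma$, then
$d(x)\geq\frac12\int_{\partial\Gamma}d(y)\,\omega_x(dy)$.
\end{Cor}

Since $u$ scales like a length, Theorem \ref{t:main} also gives eigenvalue bounds.

\begin{Thm}\label{t:frankel}
If $\Sigma,\Gamma\subset\Sph^{n+1}$ are minimal hypersurfaces and $\Sigma$ is closed, then
\begin{align}\label{e:sphere}
n\int_\Gamma f^2\leq\int_\Gamma|\nabla f|^2\qquad\text{for all }f\in C_c^\infty(\Gamma\setminus\Sigma)\,.
\end{align}
If $\Sigma,\Gamma\subset\RR^{n+1}$ are self-shrinkers and $\Sigma$ is proper, then
\begin{align}\label{e:shrinker}
\frac12\int_\Gamma f^2\,\e^{-\frac{|x|^2}4}\leq\int_\Gamma|\nabla f|^2\,\e^{-\frac{|x|^2}4}\qquad\text{for all }f\in C_c^\infty(\Gamma\setminus\Sigma)\,.
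\end{align}
\end{Thm}

Both constants are sharp, as two distinct equators and two distinct hyperplanes through the origin show. Taking $f=1$ in \eqref{e:sphere} recovers Frankel's theorem, \cite{Fr}, that closed minimal hypersurfaces of the sphere intersect. See \cite{NZ} for other localizations of that theorem.

The closest earlier result with exponent one is due to Forstneri\v c, \cite{Fo}, following work of Harvey and Lawson, \cite{HL}, on $\log d$. He showed that a smooth bounded mean convex domain, or more generally a $k$-convex one, has a smooth defining function that is subharmonic on minimal submanifolds of the corresponding dimension. That function is built from $d$ in a collar whose width depends on the domain, so it is not uniformly comparable to $d$. Theorem \ref{t:kconvex} gives a uniform counterpart.

The proof of Theorem \ref{t:main} writes $u$ as the minimum of an explicit function of finitely many weighted points of $\Sigma_t$. We then vary the points and the weights together. This is related to the two-point maximum principles of Andrews and Brendle for the inscribed radius, \cite{A,B}, and to the convex envelope method of \cite{ALL}. The examples showing that $1/2$ is optimal come from an explicit minimal wedge and an approximation theorem of Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c and L\'opez, \cite{ADFL}.

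\section{Inscribed balls and weighted points}

Throughout this section, $\Sigma\subset\RR^{n+1}$ is any nonempty closed set. The bounds in Lemma \ref{l:basic} and the description of $u$ by inversion in Lemma \ref{l:contact} are standard for the Kulkarni--Pinkall metric, cf.\ \cite{KP,HIM}. We include the proofs.

\begin{Lem}\label{l:basic}
The function $u$ is $1$-Lipschitz in $x$ and $d/2\leq u\leq d$. If a family $\Sigma_t$ is closed in space-time, then $u$ is lower semicontinuous in $(x,t)$.
\end{Lem}

\begin{proof}
The ball $B_{d(x)}(x)$ gives $u(x)\geq d(x)/2$. The function $u$ is the supremum of the functions $(r^2-|x-z|^2)_+/(2r)$ over balls disjoint from $\Sigma$. Each is $1$-Lipschitz and vanishes on $\Sigma$, so $u$ is $1$-Lipschitz and $u\leq d$. The last claim holds since a closed ball that misses $\Sigma_t$ also misses $\Sigma_{t'}$ for $t'$ near $t$.
\end{proof}

Call a polynomial
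\begin{align}\label{e:q}
q(y)=h+\langle b,y\rangle-\frac\kappa2\,|y|^2\qquad\text{with }\kappa\geq0\text{ and }|b|^2+2\kappa h=1
\end{align}
\emph{admissible} if $q\leq0$ on $\Sigma$. The normalization says that $|\nabla q|^2+2\kappa q\equiv1$, so it is translation invariant. When $\kappa>0$, these are exactly the functions in \eqref{e:defu}, with $r=1/\kappa$. When $\kappa=0$, $q$ is a limit of such functions for balls inside the half-space $\{q>0\}$. Hence, for $x\notin\Sigma$, $u(x)$ is the supremum of $q(x)$ over admissible $q$.

Given points $x,y_1,\dots,y_N\in\RR^{n+1}$ and weights $w_1,\dots,w_N,\tau$, define
\begin{align}
m_0=\sum_jw_j\,,\qquad m_1=\sum_jw_j\,y_j\,,\qquad m_2=\tau+\sum_jw_j\,|y_j|^2\,.
\end{align}
The weight $\tau$ accounts for the point at infinity. Where $m_0m_2>|m_1|^2$, set
\begin{align}\label{e:F}
F(x,y,w,\tau)=\frac{\tau+\sum_jw_j\,|y_j-x|^2}{2\,\sqrt{m_0\,m_2-|m_1|^2}}\,.
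\end{align}
The next two lemmas show that $u$ is the minimum of $F$.

\begin{Lem}\label{l:upper}
If all $y_j\in\Sigma$ and the weights are nonnegative, then $u(x)\leq F(x,y,w,\tau)$.
\end{Lem}

\begin{proof}
Since $m_0m_2-|m_1|^2=\tau m_0+\frac12\sum_{i,j}w_iw_j|y_i-y_j|^2$, the function $F$ is translation invariant. We may thus assume that $x=0\notin\Sigma$. Let $q$ be admissible with $h=q(0)>0$. Then
\begin{align}\label{e:average}
0\geq\sum_jw_j\,q(y_j)-\frac{\kappa\,\tau}2=h\,m_0+\langle b,m_1\rangle-\frac\kappa2\,m_2\,.
\end{align}
Multiplying by $4hm_2$ and using $2\kappa h=1-|b|^2$ gives
\begin{align}
0\geq4h^2\,(m_0m_2-|m_1|^2)+|2h\,m_1+m_2\,b|^2-m_2^2\,.
\end{align}
Therefore $h\leq F$.
\end{proof}

After a translation and a dilation, any point outside $\Sigma$ becomes the origin and has $u=1$.

\begin{Lem}\label{l:contact}
If $u(0)=1$, then there are an admissible $q$ with $h=1$, points $y_1,\dots,y_N\in\Sigma$, and weights $w_j>0$ and $\tau\geq0$ so that
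\begin{align}\label{e:contact}
q(y_j)=0\,,\quad\kappa\,\tau=0\,,\quad m_0=1-\kappa\,,\quad m_1=-b\,,\quad m_2=2\,.
\end{align}
In particular, $F(0,y,w,\tau)=1$.
\end{Lem}

\begin{proof}
Write $y^*=y/|y|^2$. The set $K=\{0\}\cup\{y^*\,|\,y\in\Sigma\}$ is compact. Given $h>0$ and $b$, define $\kappa$ by $|b|^2+2\kappa h=1$. Then
\begin{align}
\frac{q(y)}{|y|^2}=h\left(\Big|y^*+\frac b{2h}\Big|^2-\frac1{4h^2}\right),
\end{align}
and $\kappa\geq0$ if and only if $|b|\leq1$. So $q$ is admissible if and only if $K$ lies in the closed ball with center $-b/(2h)$ and radius $1/(2h)$. Since $u(0)=1$, the smallest closed ball $B$ containing $K$ has radius $1/2$. Let $q$ be the corresponding polynomial.

The center $-b/2$ of $B$ lies in the convex hull of $K\cap\partial B$. Otherwise a hyperplane would separate the two, and moving the center slightly toward that hyperplane would give a smaller ball containing $K$. Thus
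\begin{align}
-\frac b2=\mu_0\cdot0+\sum_{j=1}^N\mu_j\,y_j^*\,,\qquad\sum_{j=0}^N\mu_j=1\,,
\end{align}
where $y_j\in\Sigma$, $q(y_j)=0$ and $\mu_j>0$ for $j\geq1$. Here $\mu_0\geq0$, and $\mu_0=0$ unless $0\in\partial B$, that is, unless $\kappa=0$. We have $N\geq1$ since the center is not on $\partial B$.

Set $w_j=2\mu_j/|y_j|^2$ and $\tau=2\mu_0$. Then $m_1=-b$, $m_2=2$, and equality holds in \eqref{e:average}. This gives $m_0=|b|^2+\kappa=1-\kappa$. Finally, $m_0m_2-|m_1|^2=2-2\kappa-|b|^2=1$.
\end{proof}

\subsection{The second variation}

Call $(0,y,w,\tau)$ as in Lemma \ref{l:contact} a \emph{contact configuration}. Each $\nabla q(y_j)$ is a unit vector; let $T_j$ be its orthogonal complement. A variation $\xi=(v,v_j,\dot w_j,\dot\tau)$ of $(x,y_j,w_j,\tau)$ is \emph{tangential} if $v_j\in T_j$ for all $j$, and $\dot\tau=0$ in the case $\tau=0$. Set
\begin{align}\label{e:aj}
a_j=y_j+\frac{|y_j|^2}2\,b\,.
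\end{align}

\begin{Lem}\label{l:second}
At a contact configuration, $\nabla_{y_j}F=-w_j\nabla q(y_j)$. If $\xi$ is tangential, then
\begin{align}\label{e:second}
\Hess_F(\xi,\xi)=-\kappa\,|v|^2+\kappa\sum_jw_j\,|v_j|^2+|v-\dot\eta|^2\,,
\end{align}
where
\begin{align}\label{e:eta}
\dot\eta=\sum_jw_j\left(v_j+\langle y_j,v_j\rangle\,b\right)+\sum_j\dot w_j\,a_j+\frac{\dot\tau}2\,b\,.
\end{align}
\end{Lem}

\begin{proof}
Keep $q$, $b$ and $\kappa$ fixed, and consider nearby $(x,y,w,\tau)$ with $\kappa\tau=0$. The quantities
\begin{align}
\eta=b+\frac{2\,m_1}{m_2}\qquad\text{and}\qquad Q=\frac2{m_2}\sum_jw_j\,q(y_j)
\end{align}
vanish at the contact configuration. The identity in \eqref{e:average} and $|b|^2=1-2\kappa$ give
\begin{align}
\frac{2\,m_0}{m_2}=Q+1-\kappa-\langle b,\eta\rangle\,,\qquad\text{so that}\qquad\frac{4\,m_0}{m_2}-|\eta-b|^2=1+2Q-|\eta|^2\,.
\end{align}
Dividing the numerator and denominator of \eqref{e:F} by $m_2$, we get
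\begin{align}\label{e:exact}
F=\frac{q(x)-\langle x,\eta\rangle+\frac12\left(1+Q-\langle b,\eta\rangle\right)|x|^2}{\sqrt{1+2Q-|\eta|^2}}\,.
\end{align}
At the contact configuration, this gives $\nabla_{y_j}F=-\nabla_{y_j}Q=-w_j\nabla q(y_j)$.

Now move the configuration by $r\,\xi$, which preserves $\kappa\tau=0$. Since $v_j\in T_j$, we have $q(y_j+rv_j)=-\frac\kappa2r^2|v_j|^2$. Hence
\begin{align}
Q=-\frac{\kappa\,r^2}2\sum_jw_j|v_j|^2+O(r^3)\,,\qquad\eta=r\left(\dot m_1+\frac{\dot m_2}2\,b\right)+O(r^2)\,.
\end{align}
The coefficient of $r$ in $\eta$ is the vector $\dot\eta$ in \eqref{e:eta}. Substituting in \eqref{e:exact} gives
\[
F=1+r\,\langle b,v\rangle+\frac{r^2}2\Big(-\kappa\,|v|^2+\kappa\sum_jw_j|v_j|^2+|v-\dot\eta|^2\Big)+O(r^3)\,.\qedhere
\]
\end{proof}

The equation for the flow only controls traces over entire tangent planes. We therefore need a family of variations that produces such a trace at every point at once. Write $\Pi_T$ for orthogonal projection onto a subspace $T$.

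\begin{Pro}\label{p:key}
Suppose that $u(0)=1$ and $T\subset\RR^{n+1}$ is an $n$-dimensional subspace. There are a contact configuration, a linear map $\ell:T\to\RR^{N+1}$, and finitely many tangential variations $\xi^\alpha=(v^\alpha,v_j^\alpha,\ell(v^\alpha))$ with $v^\alpha\in T$, so that
\begin{align}\label{e:key}
\sum_\alpha v^\alpha\otimes v^\alpha=\Pi_T\,,\qquad\sum_\alpha v_j^\alpha\otimes v_j^\alpha=\Pi_{T_j}\,,\qquad\sum_\alpha\Hess_F(\xi^\alpha,\xi^\alpha)\leq0\,.
\end{align}
If $\tau=0$, then the $\tau$ component of $\ell$ is zero.
\end{Pro}

\begin{proof}
Take the configuration from Lemma \ref{l:contact} and list each point twice, giving each copy half of the weight. This preserves \eqref{e:contact}.

Let $W$ be the span of the $a_j$, together with $b$ if $\tau>0$. Set $V=W^\perp$ and $P=\Pi_V$, and let $R_j$ be reflection across $y_j^\perp$. If $z\in V$, then $\langle z,a_j\rangle=0$ says that $\langle z,y_j\rangle=-\frac12|y_j|^2\langle z,b\rangle$. It follows that
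\begin{align}
R_jz&=z+\langle z,b\rangle\,y_j\,,\label{e:Rj}\\
\langle R_jz,\nabla q(y_j)\rangle&=\langle z+\langle z,b\rangle\,y_j\,,\,b-\kappa\,y_j\rangle=\langle z,b\rangle\,q(y_j)=0\,.
\end{align}
Thus $R_jV\subset T_j$.

Given $v\in T$, set $v_j=R_jPv$ and let $E(v)$ be the first sum in \eqref{e:eta}. For $z\in V$, \eqref{e:Rj} gives
\begin{align}
\langle z,E(v)\rangle=\sum_jw_j\,\langle R_jz,R_jPv\rangle=(1-\kappa)\,\langle z,Pv\rangle\,.
\end{align}
Therefore $v-E(v)-\kappa Pv$ lies in $W$. We can thus choose $(\dot w_j,\dot\tau)=\ell(v)$ linearly in $v$, with $\dot\tau=0$ if $\tau=0$, so that the last two terms in \eqref{e:eta} add up to this vector. The resulting variation is tangential and has
\begin{align}\label{e:kP}
v-\dot\eta=\kappa\,Pv\,.
\end{align}
The first $n$ of the $\xi^\alpha$ are these variations for an orthonormal basis $e_1,\dots,e_n$ of $T$. At $y_j$ they contribute
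\begin{align}\label{e:Sj}
S_j=\sum_iR_jPe_i\otimes R_jPe_i=R_jP\,\Pi_T\,PR_j\leq\Pi_{R_jV}\leq\Pi_{T_j}\,.
\end{align}

We use the two copies of $y_j$ to make up the difference. Write $\Pi_{T_j}-S_j$ as a finite sum of terms $z\otimes z$ with $z\in T_j$. For each term, add the variation that moves one copy by $z$, moves the other by $-z$, and fixes everything else. These variations have $v=\dot\eta=0$.

The two identities in \eqref{e:key} now hold. By \eqref{e:second}, \eqref{e:kP} and $m_0=1-\kappa$,
\begin{align}\label{e:total}
\sum_\alpha\Hess_F(\xi^\alpha,\xi^\alpha)=-n\,\kappa+n\,\kappa\,(1-\kappa)+\kappa^2\sum_{i=1}^n|Pe_i|^2\,.
\end{align}
This is nonpositive since $|Pe_i|\leq1$.
\end{proof}

\section{Viscosity solutions}

Let $I$ be a time interval. Below, $t_0\in I$ is never the initial time. As in \cite{CM}, we say that $\Box_{\Gamma_t}u\geq0$ in the viscosity sense if $\Box_{\Gamma_t}\varphi(x_0,t_0)\geq0$ for every $C^2$ function $\varphi$ on the flow that equals $u$ at $(x_0,t_0)$ and is at most $u$ at nearby points with $t\leq t_0$.

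The only property of $\Sigma_t$ that we need is the following maximum principle.

\begin{Def}\label{d:weak}
A family of nonempty sets $\Sigma_t$ is a \emph{weak flow} if $\cM=\{(y,t)\,|\,y\in\Sigma_t\}$ is closed in $\RR^{n+1}\times I$ and the following holds. If $f$ is smooth and its restriction to $\cM\cap\{t\leq t_0\}$ has a local maximum at $(y,t_0)$ with $\nabla f(y,t_0)\neq0$, then at this point
\begin{align}\label{e:weak}
\partial_tf\geq\tr_{(\nabla f)^\perp}\Hess_f\,.
\end{align}
Here $\nabla f$ and $\Hess_f$ are spatial derivatives.
\end{Def}

A proper MCF is a weak flow, since \eqref{e:weak} then says that $\Box_{\Sigma_t}f\geq0$ at the maximum. Ilmanen's set-theoretic subsolutions, \cite{I}, also satisfy \eqref{e:weak}; see section 4 of \cite{HW}. These include level set flows and supports of integral Brakke flows.

The next lemma extends \eqref{e:weak} to several points, which need not be distinct.

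\begin{Lem}\label{l:multi}
Let $\Sigma_t$ be a weak flow and let $\Phi(s,y_1,\dots,y_N,t)$ be $C^2$, with $s$ in a Euclidean space. Suppose that the restriction of $\Phi$ to $\{y_j\in\Sigma_t,\ t\leq t_0\}$ has a local minimum at $(0,\bar y,t_0)$, and that each $\nabla_{y_j}\Phi$ is nonzero there, with orthogonal complement $T_j$. If finitely many vectors $\zeta^\alpha=(v^\alpha,v_1^\alpha,\dots,v_N^\alpha)$ satisfy $\sum_\alpha v_j^\alpha\otimes v_j^\alpha=\Pi_{T_j}$ for each $j$, then at this point
\begin{align}\label{e:multi}
\partial_t\Phi\leq\sum_\alpha\Hess_\Phi(\zeta^\alpha,\zeta^\alpha)\,.
\end{align}
\end{Lem}

\begin{proof}
We first give the short argument for a smooth flow. A sheet of $\Sigma_{t_0}$ through $\bar y_j$ is tangent to $T_j$. Parametrize this sheet at nearby times as a graph $Y_j(z,t)$ over $z\in T_j$, with $Y_j(0,t_0)=\bar y_j$. The flow equation gives $(\partial_t-\Delta_z)Y_j=0$ at $(0,t_0)$. Substitute $s=\sum r_\alpha v^\alpha$ and $y_j=Y_j(\sum r_\alpha v_j^\alpha,t)$ in $\Phi$. Applying $\partial_t-\Delta_r$ to the result gives a nonpositive number at the minimum $(0,t_0)$. By the chain rule, this is \eqref{e:multi}.

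For a weak flow, we use theorem 3.2 of \cite{CIL} with all of the semicontinuous functions equal to zero. In this case it says the following. Let $\cO_0,\dots,\cO_N$ be locally compact subsets of Euclidean spaces, and suppose that a $C^2$ function $\Theta$ has a local minimum on $\prod\cO_j$ at $(\hat z_j)$, with Hessian $A$ there. Then, for each $\epsilon>0$, there are symmetric matrices $X_j$ with
\begin{align}\label{e:CIL}
\operatorname{diag}(X_0,\dots,X_N)\leq A+\epsilon A^2\,,
\end{align}
so that each $(\hat z_j,D_{z_j}\Theta,X_j)$ is a limit of triples $(z,\beta,X)$ with $z\in\cO_j$ and
\begin{align}\label{e:jet}
\langle\beta,z'-z\rangle+\tfrac12X(z'-z,z'-z)\geq-o(|z'-z|^2)\qquad\text{as }z'\to z\text{ in }\cO_j\,.
\end{align}

By adding a quartic to $\Phi$, we can assume that its minimum is strict. Let $\cO_0$ be the $s$-space and $\cO_j=\cM\cap\{t\leq t_0\}$ for $j\geq1$. Minimize
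\begin{align}
\Theta=\Phi(s,y_1,\dots,y_N,t_1)+\lambda\sum_j(t_j-t_1)^2
\end{align}
over $s$ and $(y_j,t_j)\in\cO_j$ in small fixed compact neighborhoods of $0$ and $(\bar y_j,t_0)$. As $\lambda\to\infty$, the differences $t_j-t_1$ at the minimizers tend to zero. By strictness, the minimizers converge to the original point, so they are local minima for large $\lambda$.

Fix such a $\lambda$, set $T_j^\lambda=(\nabla_{y_j}\Theta)^\perp$ at the minimizer, and take $X_j$ as above. By \eqref{e:jet}, $X_0\geq0$. For $j\geq1$, let $-f(z')$ be the left side of \eqref{e:jet} plus $\delta|z'-z|^2$. Then $f$ has a local maximum on $\cO_j$ at $z$. Applying \eqref{e:weak}, letting $\delta\to0$, and passing to the limit of the triples gives
\begin{align}\label{e:each}
\partial_{t_j}\Theta\leq\tr_{T_j^\lambda}X_j\,.
\end{align}
Choose rotations that take $T_j$ to $T_j^\lambda$ and converge to the identity as $\lambda\to\infty$. Let $\zeta_\lambda^\alpha$ be obtained from $\zeta^\alpha$ by rotating each $v_j^\alpha$, and give it zero time components. Since $\sum_j\partial_{t_j}\Theta=\partial_t\Phi$, \eqref{e:each} and \eqref{e:CIL} give at the minimizer
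\begin{align}
\partial_t\Phi\leq\sum_\alpha(A+\epsilon A^2)(\zeta_\lambda^\alpha,\zeta_\lambda^\alpha)\,.
\end{align}
On vectors with zero time components, $A$ agrees with $\Hess_\Phi$. Letting $\epsilon\to0$ and then $\lambda\to\infty$ gives \eqref{e:multi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The bounds on $u$ are in Lemma \ref{l:basic}. Let $\varphi$ be a test function for $u$ at $(x_0,t_0)$. After a translation and a parabolic dilation, $x_0=0$ and $u(0,t_0)=1$. Let $T$ be the tangent plane of $\Gamma_{t_0}$ there, and parametrize $\Gamma_t$ locally as a graph $X(s,t)$ over $s\in T$. At $(0,t_0)$, the metric is Euclidean to first order in $s$ and $\partial_tX$ is normal. Hence, at this point,
\begin{align}\label{e:graph}
(\partial_t-\Delta_s)X=0\qquad\text{and}\qquad\Box_{\Gamma_t}\varphi=(\partial_t-\Delta_s)\varphi\,.
\end{align}

Apply Proposition \ref{p:key} to $\Sigma_{t_0}$ and $T$, and write $(0,\bar y,w,\tau)$ for the contact configuration. Define
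\begin{align}
\Phi(s,y,t)=F\big(X(s,t),\,y,\,(w,\tau)+\ell(s)\big)-\varphi(s,t)\,.
\end{align}
The weights are nonnegative for small $s$. By Lemma \ref{l:upper}, near $(0,\bar y,t_0)$ we have $\Phi\geq u-\varphi\geq0$ whenever $y_j\in\Sigma_t$ and $t\leq t_0$. Moreover, $\Phi(0,\bar y,t_0)=0$. By Lemma \ref{l:second}, $\nabla_{y_j}\Phi$ is a nonzero normal to $T_j$ there. We can therefore apply Lemma \ref{l:multi} with $\zeta^\alpha=(v^\alpha,v_j^\alpha)$. With the chain rule, it gives
\begin{align}
0\geq\langle\nabla_xF,(\partial_t-\Delta_s)X\rangle-\sum_\alpha\Hess_F(\xi^\alpha,\xi^\alpha)-(\partial_t-\Delta_s)\varphi\,.
\end{align}
By \eqref{e:graph} and \eqref{e:key}, $\Box_{\Gamma_t}\varphi\geq0$.
\end{proof}

\subsection{Domains with $k$-convex boundary}

A domain with $C^2$ boundary is $k$-convex if the sum of its $k$ smallest principal curvatures is nonnegative at every boundary point. The sign is chosen so that balls have positive curvature.

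\begin{Thm}\label{t:kconvex}
Let $1\leq k\leq n$, let $\Omega\subsetneq\RR^{n+1}$ be a $k$-convex domain, possibly unbounded, and set $\Sigma=\RR^{n+1}\setminus\Omega$. Then $d/2\leq u\leq d$ and $u$ is superharmonic on every $k$-dimensional minimal submanifold of $\Omega$.
\end{Thm}

\begin{proof}
Regard $\Sigma$ as a static family. At a maximum as in Definition \ref{d:weak}, we have $y\in\partial\Omega$, the gradient $\nabla f$ is an inner normal to $\Omega$, and $\partial_tf\geq0$. The second derivative test and $k$-convexity give $\tr(S\Hess_f)\leq0\leq\partial_tf$ whenever $0\leq S\leq\Pi_{(\nabla f)^\perp}$ and $\tr S=k$. Using this in place of \eqref{e:weak} in the derivation of \eqref{e:each}, we see that Lemma \ref{l:multi} holds if each $\sum_\alpha v_j^\alpha\otimes v_j^\alpha$ is at most $\Pi_{T_j}$ and has trace $k$.

In Proposition \ref{p:key}, take $\dim T=k$. Then $\tr S_j\leq k$ in \eqref{e:Sj}, so the segment from $S_j$ to $\Pi_{T_j}$ contains a matrix $S_j'$ with trace $k$. Use the two copies of $y_j$ to make up $S_j'-S_j$. Then \eqref{e:total} holds with $k$ in place of $n$, and the proof of Theorem \ref{t:main} goes through unchanged.
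\end{proof}

\section{Harnack inequalities}

Theorem \ref{t:harnack} follows from a comparison principle for $d$ in which only a factor of two is lost.

\begin{Lem}\label{l:compare}
In the setting of Theorem \ref{t:main}, suppose that $\Gamma_t$, $t\in[t_0,t_1]$, is compact, possibly with boundary. Let $h$ be continuous, with $h\leq d$ at time $t_0$ and on $\partial\Gamma_t$. Suppose that, at all other points where $h>0$, it is smooth and $\Box_{\Gamma_t}h\leq0$. Then $h\leq2d$.
\end{Lem}

\begin{proof}
For $\delta>0$, the lower semicontinuous function $2u-h+\delta(t-t_0)$ attains its minimum $m$. Suppose that $m<0$. Since $2u\geq d$, the minimum is attained at an interior point with $t>t_0$ and $h>0$. Then $\frac12(h-\delta(t-t_0)+m)$ is a test function for $u$, so Theorem \ref{t:main} gives $\Box_{\Gamma_t}h\geq\delta$ there. This is a contradiction. Letting $\delta\to0$ gives $h\leq2u\leq2d$.
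\end{proof}

\begin{proof}[Proof of Theorem \ref{t:harnack}]
For \eqref{e:kernel}, apply Lemma \ref{l:compare} to the solution of the heat equation with initial value $d(\cdot,t_0)$. For \eqref{e:local}, take $h$ to be $\phi$ times the infimum in \eqref{e:local}. We have $\Box_{\Gamma_t}(|x|^2+2nt)=0$ on any MCF. By properness, we can apply the lemma on a compact piece of the flow whose boundary lies in $\{\phi=0\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mean}]
By Theorem \ref{t:main}, the continuous function $u$ is superharmonic on $\Gamma$ in the viscosity sense, and hence in the usual sense. Thus
\[
d(x)\geq u(x)\geq\int_{\partial\Gamma}u(y)\,\omega_x(dy)\geq\frac12\int_{\partial\Gamma}d(y)\,\omega_x(dy)\,.\qedhere
\]
\end{proof}

\subsection{Eigenvalue bounds}

\begin{proof}[Proof of Theorem \ref{t:frankel}]
It suffices to bound the lowest Dirichlet eigenvalue $\lambda$ of each compact connected smooth domain $U\subset\Gamma\setminus\Sigma$, where $\partial U$ may be empty. The operator is $\Delta_\Gamma$ in the first case and $\Delta_\Gamma-\frac12\langle x,\nabla_\Gamma\,\cdot\,\rangle$ in the second. Let $\psi$ be a corresponding eigenfunction that is positive in the interior.

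In the first case, the cone over $\Sigma$ is a static weak flow in $\RR^{n+2}$. Only the vertex needs to be checked. A maximum there as in Definition \ref{d:weak} gives a nonzero linear function that is nonpositive on $\Sigma$. Linear functions have mean zero on $\Sigma$, since $\Delta_\Sigma\,y=-n\,y$. So the cone is a hyperplane and \eqref{e:weak} holds.

The function $u$ for this cone is homogeneous of degree one, and it is continuous and positive on $U$. Scale $\psi$ so that $\psi\leq u$ on $U$ with equality at an interior point. Then $|x|\,\psi(x/|x|)$ is a test function on the cone over $U$. Theorem \ref{t:main} gives $0\geq\Delta_\Gamma\psi+n\psi=(n-\lambda)\psi$ at that point, so $\lambda\geq n$.

In the second case, use the flows $\sqrt{-t}\,\Sigma$ and $\sqrt{-t}\,U$ for $t<0$. Then $u(x,t)=\sqrt{-t}\,u(x/\sqrt{-t},-1)$. After scaling $\psi$ as before, $\varphi=\sqrt{-t}\,\psi(x/\sqrt{-t})$ is a test function at an interior point at time $-1$. At that point,
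\[
0\leq\Box\,\varphi=-\frac\psi2+\frac12\langle x,\nabla_\Gamma\psi\rangle-\Delta_\Gamma\psi=\Big(\lambda-\frac12\Big)\psi\,.\qedhere
\]
\end{proof}

\section{Sharpness}

We will use the following observation twice. Suppose that $v$ is superharmonic on $\Gamma\times\RR^k$ and lies between two continuous functions of the first variable. The lower semicontinuous regularization of the infimum of the $\RR^k$-translates of $v$ is then a superharmonic function on $\Gamma$ with the same bounds. So an example for Theorem \ref{t:sharp} gives examples in all higher dimensions by taking products.

\begin{proof}[Proof of (1) and (2) in Theorem \ref{t:sharp}]
For (1), let $\Sigma$ be the catenoid whose radius $r(z)$ at height $z=x_{n+1}$ satisfies
\begin{align}
r(0)=1\,,\qquad1+(r')^2=r^{2n-2}\,,\qquad r''=(n-1)\,r^{2n-3}\,.
\end{align}
Let $\Gamma=\{x_{n+1}=0,\ 1<|x|<\frac n{n-1}\}$. For $x\in\Gamma$, $d^2(x)$ is the minimum of the even function $E(z)=(r(z)-|x|)^2+z^2$. Since $r\geq1$,
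\begin{align}
E''=2\,r^{2n-3}\left(n\,r-(n-1)|x|\right)>0\,.
\end{align}
Hence $d=|x|-1$ on $\Gamma$, and
\begin{align}
\Delta_\Gamma\,d^p=p\,d^{p-2}\left((n-1)\,\frac{|x|-1}{|x|}+p-1\right).
\end{align}
The term in parentheses tends to $p-\frac1n>0$ as $|x|\to\frac n{n-1}$, so $d^p$ is not superharmonic.

For (2), let $\Sigma=\{x_1=0\}\subset\RR^2$ and let $\Gamma$ be the positive $x_1$-axis. A positive concave function $v$ on $(0,\infty)$ has $v(x_1)\geq v(1)\,x_1$ for $x_1<1$, so it cannot be bounded by $x_1^p$. Now take products.
\end{proof}

\subsection{A minimal wedge}

For (3), it suffices to take $n=2$. We use a wedge with minimal faces that is almost a half-space at unit scale and narrows slowly to a thin wedge at large scales. Similar minimal graphs appear in \cite{LW}.

Identify the plane $\{x_3=0\}$ with $\mathbb C$ and fix $\epsilon\in(0,\frac14)$. For $\re\zeta>1$, set
\begin{align}\label{e:wedge}
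x_1+ix_2=Z(\zeta)=\frac{\zeta^{1+\epsilon}}{2(1+\epsilon)}-\frac{\bar\zeta^{\,1-\epsilon}}{2(1-\epsilon)}\,,\qquad x_3=\re\zeta-2\,.
\end{align}
If $A=\frac12(\zeta^\epsilon-\zeta^{-\epsilon})$ and $B=\frac12(\zeta^\epsilon+\zeta^{-\epsilon})$, then \eqref{e:wedge} is the real part of a primitive of $(A,-iB,1)$. Since $A^2-B^2+1=0$, it is a conformal minimal immersion.

The derivative of $x_2$ with respect to $\operatorname{Im}\zeta$ is $\re B\geq\cos\frac\pi8$. Hence the surface is a graph $x_1=\Psi(x_2,x_3)$ over the half-plane $\{x_3>-1\}$. Moving $\zeta$ in the direction $\bar B$ keeps $x_2$ fixed, so
\begin{align}\label{e:mono}
\partial_3\Psi=\frac{\re(A\bar B)}{\re B}=\frac{|\zeta|^{2\epsilon}-|\zeta|^{-2\epsilon}}{4\,\re B}>0\,.
\end{align}
Define the wedge $\Omega$, a point $y_0$ on its edge, and an injective conformal map $G$ into the plane $\{x_3=0\}$ by
\begin{align}
\Omega=\{x_1>\Psi(x_2,|x_3|)\}\,,\qquad y_0=Z(2)\,,\qquad G(\zeta)=y_0+\frac{\zeta^{1+\epsilon}-2^{1+\epsilon}}{1+\epsilon}\,.
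\end{align}
The leading terms of $G$ and $Z$ differ by a factor of two. This is the source of the constant in the theorem.

\begin{Lem}\label{l:wedge}
If $\re\zeta>2$, then $G(\zeta)\in\Omega$. Moreover, with $a=2^{\frac1{1+\epsilon}}$,
\begin{align}\label{e:far}
\dist(G(\zeta),\partial\Omega)\geq a\,\re\zeta-o(|\zeta|)\qquad\text{as }\zeta\to\infty\text{ in }\{\re\zeta>2\}\,.
\end{align}
\end{Lem}

\begin{proof}
Write $(2+it)^\epsilon=r(t)\,\e^{i\theta(t)}$, so that $r>1$, $|\theta|<\frac\pi8$ and $\theta$ is increasing. The edge $\gamma(t)=Z(2+it)$ has $\gamma'=\frac i2(r+r^{-1})\,\e^{i\theta}$. Its slope $dx_1/dx_2=-\tan\theta$ is decreasing, so $\Psi(\cdot,0)$ is concave. Hence, for each $t$, $\Omega$ contains the half-plane in $\mathbb C$ where
\begin{align}
L_t(z)=\re\big((z-\gamma(t))\,\e^{-i\theta(t)}\big)>0\,.
\end{align}
The function $G(2+it)-\gamma(t)$ vanishes at $t=0$ and has derivative $\frac i2(r-r^{-1})\,\e^{i\theta}$. Thus, for either sign of $t$,
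\begin{align}
L_t(G(2+it))=\frac12\int_0^t\big(r(s)-r(s)^{-1}\big)\,\sin\big(\theta(t)-\theta(s)\big)\,ds\geq0\,.
\end{align}
Since $\re(\zeta^\epsilon\,\e^{-i\theta(t)})>0$, the function $L_t(G(\sigma+it))$ is strictly increasing in $\sigma$. This gives the first claim.

Since $a<2$, it suffices to prove \eqref{e:far} along sequences where the distance is at most $2|\zeta|$. By symmetry, there is a closest point of the form $(Z(\zeta'),\re\zeta'-2)$ with $\re\zeta'\geq2$. Then $|Z(\zeta')-G(\zeta)|\leq2|\zeta|=o(|\zeta|^{1+\epsilon})$. It follows that $\zeta'\to\infty$ and $(\zeta')^{1+\epsilon}/\zeta^{1+\epsilon}\to2$. As $(1+\epsilon)\,|\arg\zeta'-\arg\zeta|\leq\frac{5\pi}4$, this forces $\zeta'/\zeta\to a$. The distance is at least the difference of the $x_3$ coordinates, which is $\re\zeta'-2=a\,\re\zeta+o(|\zeta|)$.
\end{proof}

Next, we replace $\partial\Omega$ by a smooth proper minimal surface. A smooth function on an open set in $\RR^3$ is \emph{strongly $2$-plurisubharmonic} if its Hessian has positive trace on every $2$-plane. The following is the special case of theorem 1.7 in \cite{ADFL} where the two open sets in that theorem coincide and the surface is a disk.

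\begin{Thm}\label{t:ADFL}
\cite{ADFL} Let $D\subset\RR^3$ be open and let $\rho:D\to(0,\infty)$ be smooth and strongly $2$-plurisubharmonic, with $\{c_1\leq\rho\leq c_2\}$ compact whenever $0<c_1<c_2$. Every conformal minimal immersion of the closed disk into $D$ can be approximated, uniformly on compact subsets of the open disk, by conformal minimal immersions of the open disk into $D$ along which $\rho\to\infty$ at the boundary.
\end{Thm}

\begin{Lem}\label{l:runge}
If $K\subset\Omega$ is compact and $\delta>0$, then there is a properly immersed minimal disk $\Sigma\subset\RR^3$ that misses $K$ and meets $B_\delta(y_0)$.
\end{Lem}

\begin{proof}
Choose $R$ with $K\cup\{y_0\}\subset B_R$. For large $\Lambda$, the linearization of the minimal surface operator at $\Psi$, applied to $\e^{\Lambda x_2}$, is positive on the compact set $\{|x_2|\leq3R,\ -\frac12\leq x_3\leq3R\}$. Hence, for small $\sigma>0$, the function
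\begin{align}
f=\Psi(x_2,x_3)+\sigma\,\e^{\Lambda x_2}-x_1
\end{align}
has $\dv(\nabla f/|\nabla f|)>0$ on $\overline{B_{3R}}\cap\{x_3\geq-\frac12\}$. Equivalently, $\Hess_f$ has positive trace on $(\nabla f)^\perp$ there. For any $2$-plane $T$,
\begin{align}
\tr_T\Hess_{\e^{\lambda f}}=\lambda\,\e^{\lambda f}\left(\tr_T\Hess_f+\lambda\,|\Pi_T\nabla f|^2\right).
\end{align}
By compactness, $\e^{\lambda f}$ is strongly $2$-plurisubharmonic on this set for large $\lambda$.

Let $\rho_0(x)=\e^{\lambda f(x_1,x_2,|x_3|)}$. By \eqref{e:mono}, where $|x_3|<\frac12$ this is the maximum of $\e^{\lambda f}$ and its mirror image. So $\rho_0$ is subharmonic on every affine $2$-plane in $B_{3R}$. We have $\rho_0(y_0)>1$ and, if $\sigma$ was chosen small enough, $\rho_0<1$ on $K$.

For large $C$, the function $\max\{\rho_0,C(|x|^2-R^2)\}$ equals $\rho_0$ on $B_R$ and equals $C(|x|^2-R^2)$ on $B_{3R}\setminus B_{2R}$. Extend it to $\RR^3$ by the latter formula, mollify it, and add a small multiple of $|x|^2$. This gives a smooth strongly $2$-plurisubharmonic function $\rho_1$ on $\RR^3$ that tends to infinity at infinity, with $\rho_1<1$ on $K$ and $\rho_1(y_0)>1$.

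Apply Theorem \ref{t:ADFL} to $D=\{\rho_1>1\}$, $\rho=\rho_1-1$, and a small flat disk centered at $y_0$. The resulting disk lies in $D$, passes as close to $y_0$ as we like, and is proper in $\RR^3$ since $\rho_1\to\infty$ along it.
\end{proof}

\begin{proof}[Proof of (3) in Theorem \ref{t:sharp}]
Fix $\epsilon,\delta\in(0,\frac14)$ and set $g(\xi)=G(2+\delta+\xi)$. By Lemma \ref{l:wedge}, $g$ maps the half-disk $H=\{\re\xi\geq0,\ |\xi|\leq R\}$ into $\Omega$, and we can choose $R>1$ so that
\begin{align}\label{e:arc}
\dist(g(\xi),\partial\Omega)\geq a\,(\re\xi-\delta R)\qquad\text{on the arc }H\cap\{|\xi|=R\}\,.
\end{align}
Let $K$ be the union, over $x\in g(H)$, of the closed balls with center $x$ and radius $(1-\delta)\dist(x,\partial\Omega)$. This is a compact subset of $\Omega$. Take $\Sigma$ from Lemma \ref{l:runge}, so that
\begin{align}\label{e:dlow}
d\geq(1-\delta)\,\dist(\cdot,\partial\Omega)>0\qquad\text{on }g(H)\,.
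\end{align}
Let $\Gamma\subset\{x_3=0\}$ be a domain that contains $g(H)$ and is disjoint from $\Sigma$.

Suppose that $v$ is superharmonic on $\Gamma$ and $c\,d\leq v\leq d$. Then $v\circ g$ is positive and superharmonic on $H$. The harmonic measure of the arc in $H$ is $\chi(\xi)=\frac4\pi\re\arctan(\xi/R)$. By \eqref{e:arc}, \eqref{e:dlow} and the maximum principle,
\begin{align}
v\circ g\geq c\,(1-\delta)\,a\,(\re\xi-\delta R\,\chi)\qquad\text{in the interior of }H\,.
\end{align}
We evaluate this at $\xi=1$, where $R\,\chi(1)\leq\frac4\pi<2$. Since $\Sigma$ meets $B_\delta(y_0)$ and $y_0=G(2)$,
\begin{align}
c\,(1-\delta)(1-2\delta)\,2^{\frac1{1+\epsilon}}&\leq v(g(1))\leq d(g(1))\notag\\
&\leq|G(3+\delta)-G(2)|+\delta\leq4^\epsilon\,(1+\delta)+\delta\,.
\end{align}
As $\epsilon,\delta\to0$, the left side tends to $2c$ and the right side to $1$. If $c>\frac12$, then no such $v$ exists once $\epsilon$ and $\delta$ are small.
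\end{proof}

\begin{thebibliography}{CCMS}

\bibitem[ADFL]{ADFL} A. Alarc\'on, B. Drinovec Drnov\v sek, F. Forstneri\v c and F.J. L\'opez, \emph{Minimal surfaces in minimally convex domains}, Trans. Amer. Math. Soc. 371 (2019), 1735--1770; arXiv:1510.04006.

\bibitem[ALL]{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. 76 (1997), 265--288.

\bibitem[A]{A} B. Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. 16 (2012), 1413--1418.

\bibitem[B]{B} S. Brendle, \emph{A sharp bound for the inscribed radius under mean curvature flow}, Invent. Math. 202 (2015), 217--237.

\bibitem[CCMS]{CCMS} O. Chodosh, K. Choi, C. Mantoulidis and F. Schulze, \emph{Mean curvature flow with generic initial data}, Invent. Math. 237 (2024), 121--220.

\bibitem[CM]{CM} T.H. Colding and W.P. Minicozzi II, \emph{Distance between minimal surfaces and flows}, arXiv:2605.10589.

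\bibitem[CIL]{CIL} M.G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem[Fo]{Fo} F. Forstneri\v c, \emph{Every smoothly bounded $p$-convex domain in $\RR^n$ admits a $p$-plurisubharmonic defining function}, arXiv:2111.08113.

\bibitem[Fr]{Fr} T. Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. 83 (1966), 68--73.

\bibitem[HL]{HL} F.R. Harvey and H.B. Lawson, Jr., \emph{$p$-convexity, $p$-plurisubharmonicity and the Levi problem}, Indiana Univ. Math. J. 62 (2013), 149--169.

\bibitem[HIM]{HIM} D.A. Herron, Z. Ibragimov and D. Minda, \emph{Geodesics and curvature of M\"obius invariant metrics}, Rocky Mountain J. Math. 38 (2008), 891--921.

\bibitem[HW]{HW} O. Hershkovits and B. White, \emph{Avoidance for set-theoretic solutions of mean-curvature-type flows}, arXiv:1809.03026.

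\bibitem[I]{I} T. Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. 108 (1994), no. 520.

\bibitem[KP]{KP} R.S. Kulkarni and U. Pinkall, \emph{A canonical metric for M\"obius structures and its applications}, Math. Z. 216 (1994), 89--129.

\bibitem[LW]{LW} E. Lundberg and A. Weitsman, \emph{On the growth of solutions to the minimal surface equation over domains containing a halfplane}, Calc. Var. Partial Differential Equations 54 (2015), 3385--3395.

\bibitem[NZ]{NZ} K. Naff and J.J. Zhu, \emph{Half-space intersection properties for minimal hypersurfaces}, arXiv:2401.09669.

\end{thebibliography}

\end{document}
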